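\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{invariant}{Invariant}[section]

\newcommand{\U}{\mathcal{U}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Fill}{\textsf{Fill}}
\newcommand{\Select}{\textsf{Select}}
\newcommand{\Insert}{\textsf{Insert}}
\newcommand{\Delete}{\textsf{Delete}}
\newcommand{\Rebuild}{\textsf{Rebuild}}

\title{Dynamic Set Cover:\\ Short Proofs for Amortized and Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Henzinger, Nanongkai and Wu [SODA'21] showed that a
$(1+\epsilon)f$-approximate minimum set cover can be maintained
deterministically in $O(f\log^2(Cn)/\epsilon^3)$ worst-case update time, and
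also in $O(f^2/\epsilon^3+(f/\epsilon^2)\log C)$ amortized update time. (Here
$n$ bounds the number of elements, $f$ their frequency, and $C$ the ratio
between costs.) We give a short, self-contained proof of both statements. The
simpler algorithms are also faster.

{\bf 1. Worst-case update time $O((f/\epsilon)\log(Cn/\epsilon))$:} A static
algorithm is run on snapshots of the input, following a timetable that is fixed
in advance. No run is ever aborted, or told about the updates that arrive while
it is in progress.

{\bf 2. Amortized update time $O(f/\epsilon^2)$:} A new element receives a
provisional weight, chosen so that the first rebuild that touches the element
can make it part of the dual solution. The analysis counts a single kind of
token. For fixed $\epsilon$, the bound is linear in the size of an update.
\end{abstract}

\section{Introduction}

An instance of {\em minimum set cover} consists of a universe $\U$ and a family
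$\S$ of subsets of $\U$, each with a cost $c_s\in[1/C,1]$. Every element lies in
at least one and at most $f$ sets. We want a subfamily $T\subseteq\S$ that covers
$\U$ and has small cost $c(T)=\sum_{s\in T}c_s$. We write $\opt$ for the smallest
possible cost. A dynamic algorithm works in two stages.

\smallskip\noindent
{\em Preprocessing:} It is given the costs and an initial universe.

\smallskip\noindent
{\em Updates:} Elements are then inserted and deleted one at a time. An insertion
lists the sets that contain the new element. The universe never has more than
$n\ge2$ elements.

\smallskip
The {\em amortized} update time is the total running time, preprocessing
included, divided by the number of updates plus the number of initial elements.
The {\em worst-case} update time bounds the time spent on each single update.
Our subject is the main theorem of Bhattacharya, Henzinger, Nanongkai and Wu.

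\begin{theorem}[\cite{BHNW21}]\label{th:old}
A $(1+\epsilon)f$-approximation to minimum set cover can be maintained
deterministically with (1) worst-case update time $O(f\log^2(Cn)/\epsilon^3)$,
and, by a second algorithm, with (2) amortized update time
$O(f^2/\epsilon^3+(f/\epsilon^2)\log C)$.
\end{theorem}

We prove the following statement, which implies Theorem~\ref{th:old}.

\begin{theorem}\label{th:new}
A $(1+\epsilon)f$-approximation to minimum set cover can be maintained
deterministically with
\begin{enumerate}
\item worst-case update time $O\big(\frac f\epsilon\log\frac{Cn}\epsilon\big)$,
and, by a second algorithm, with
\item amortized update time $O(f/\epsilon^2)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} The output guarantees are those of \cite{BHNW21}. Both
algorithms report the cost of their cover in constant time. The amortized
algorithm reports every change to its cover. The worst-case algorithm lists its
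cover on request, in time linear in the size of the cover. As in \cite{BHNW21},
arithmetic on weights, including logarithms and rounding, takes constant time.
We treat arrays as initially zero, which can be simulated at constant cost per
access \cite[Exercise 2.12]{AHU74}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Reference} & {\bf Update time} & {\bf Worst case?} & {\bf Deterministic?}\\
\hline
\cite{BHN19} & $O(f\log(Cn)/\epsilon^2)$ & no & yes\\ \hline
\cite{BHNW21} & $O(f^2/\epsilon^3+f\log C/\epsilon^2)$ & no & yes\\ \hline
\cite{BSZ25} & $O(f\log f/\epsilon+f/\epsilon^3+f\log C/\epsilon^2)$ & no & yes\\ \hline
\cite{BSZ25} & $O(f\log^*f/\epsilon^2+f/\epsilon^3+f\log C/\epsilon^2)$ & no & no\\ \hline
Section~\ref{sec:am} & $O(f/\epsilon^2)$ & no & yes\\ \hline\hline
\cite{BHNW21} & $O(f\log^2(Cn)/\epsilon^3)$ & yes & yes\\ \hline
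\cite{SUZ24} & $O(f\log n/\epsilon^2)$ & yes & yes\\ \hline
Section~\ref{sec:wc} & $O(f\log(Cn/\epsilon)/\epsilon)$ & yes & yes\\ \hline
\end{tabular}
\caption{Dynamic $(1+\epsilon)f$-approximations for weighted set cover.}
\label{tab}
\end{table}

\smallskip\noindent
{\bf Perspective:} The ratio $(1+\epsilon)f$ was first achieved dynamically by
Abboud et al.~\cite{AAGPS19}, using randomization and unit costs.
Table~\ref{tab} lists the later results for general costs. Each half of
Theorem~\ref{th:old} has since been improved. Bukov, Solomon and
Zhang~\cite{BSZ25} reduced the amortized time by refining the combination of
local repairs and global rebuilds used in \cite{BHNW21}. Solomon, Uzrad and
Zhang~\cite{SUZ24} reduced the worst-case time, again using concurrent
background rebuilds that absorb updates as they run. More recent work
\cite{BCP26,SU26} also bounds the worst-case number of changes to the cover,
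which we do not attempt.

Our proofs need neither local repairs nor rebuilds that absorb updates. To our
knowledge the amortized bound in Theorem~\ref{th:new} is new. For fixed
$\epsilon$ it gives the $O(f)$ update time asked for in \cite{BSZ25}. Our
worst-case bound depends on $C$, whereas that of \cite{SUZ24} does not.

\subsection{Techniques}

Both algorithms certify their cover by a dual solution, which assigns weights to
the elements. Both use one static routine that raises weights uniformly until
sets become tight. It is a variant of the \textsf{Fix-Level} subroutine of
\cite{BHN19}.

For amortized time we keep the global scheme of \cite{BHN19}: let errors
accumulate, and recompute all weights above some value once the errors there can
pay for it. We record deletions in the manner of the dead weights of
\cite{BHNW21}. The difficulty lies in insertions. In \cite{BHN19} a new element is
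{\em passive}, and may remain so through many rebuilds. In \cite{BHNW21} room is
made for it at once by promoting sets, which calls for lift-ups, base levels and
a second potential function. In \cite{BSZ25} the two approaches are interleaved.

Our rule is to give the new element the largest weight $x$ for which it
{\em would} fit into its sets if all heavier elements were lowered to $x$. We do
not lower them, and for now we leave the new element out of the dual solution.
Any rebuild that includes the new element also includes these heavier elements,
so it can make the room that was promised. Hence an insertion is paid for only
once, just like a deletion.

For worst-case time we index the layers of the dual solution by their size,
rather than by the weights of their elements. Layer $i$ works with the costs
left over by the layers above it, and passes $O(2^i/\epsilon)$ uncovered elements
to the layer below. Its weights are spread so evenly that $O(2^i)$ deletions
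remove only an $O(\epsilon)$ fraction of them. It can therefore be computed from
an old snapshot and replaced every $2^i$ updates, whatever these updates are.
This removes the local views, the synchronization and the consistency invariants
of \cite{BHNW21}. The general ingredients are classical: residual
costs~\cite{BE85}, the logarithmic method and its background
version~\cite{BS80,OvL81}, and the use of slightly stale solutions~\cite{GP13}.
Similar multi-level timetables are used for deamortization
in~\cite{NSW17,Kis22}.

\section{Preliminaries: A Static Primal-Dual Algorithm}\label{sec:static}

Fix $0<\epsilon\le1/10$ and let $\beta=1+\epsilon$. We will obtain the ratio
$(1+6\epsilon)f$, and Theorem~\ref{th:new} follows by rescaling $\epsilon$. A
{\em grid value} is an integer power of $\beta$. For weights $w$ and a collection
$X$ of elements, let $w(X)=\sum_{e\in X}w_e$.

\smallskip\noindent
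{\bf The dual:} Nonnegative weights $w$ on $\U$ form a {\em packing} if
$w(s)\le c_s$ for all $s\in\S$. Summing this inequality over the sets of an
optimal cover shows that every packing satisfies $w(\U)\le\opt$.

\smallskip\noindent
{\bf The subroutine $\Fill(X,r,N)$:} The input is a collection $X$ of elements, a
capacity $r_s\in(0,1]$ for each set $s$ that meets $X$, and an integer $N\ge0$.
Initially all elements of $X$ are {\em unfrozen}. At any moment, let $d_s$ be the
number of unfrozen elements in $s$, and let $\rho_s$ be $r_s$ minus the weight of
the frozen elements in $s$. If $d_s>0$, the {\em key} of $s$ is $\rho_s/d_s$
rounded down to a grid value.
\begin{enumerate}
\item While more than $N$ elements are unfrozen, perform a {\em round}: take a
set $s$ with the smallest key $x$, and freeze its unfrozen elements with weight
$x$. We say that $s$ is {\em picked at $x$}.
\item Give each remaining unfrozen element the weight $x$ used in the last
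round, or weight $0$ if there was no round.
\end{enumerate}

\begin{lemma}\label{lm:fill}
Let $\theta$ be a grid value such that $r_s\ge\theta\,|s\cap X|$ for every set
$s$ meeting $X$. The weights $w$ computed by $\Fill(X,r,N)$ have the following
properties.
\begin{itemize}
\item[(a)] $w(s\cap X)\le r_s$ for every set $s$ meeting $X$.
\item[(b)] If $s$ is picked at $x$, then $x\ge\theta$, no element of $s\cap X$
weighs more than $x$, and $w(s\cap X)\ge r_s/\beta$.
\item[(c)] $w(X)\ge N\cdot w_e$ for every $e\in X$.
\end{itemize}
The running time is $O(1+f|X|+\log_\beta(M/\theta))$, where $M\ge\theta$ is any
upper bound on the weights assigned.
\end{lemma}

\begin{proof}
At the start of a round with value $x$, every set satisfies $\rho_s\ge d_sx$.
Freezing an element of $s$ lowers both sides by $x$, so the inequality still
holds after the round. Thus the values of the rounds never decrease, and the
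first is at least $\theta$. The same inequality, after the last round, gives (a).

A set $s$ picked at $x$ has $d_sx>\rho_s/\beta$ at that moment. Its elements
therefore end with total weight $(r_s-\rho_s)+d_sx\ge r_s/\beta$, which
completes (b). More than $N$ elements are unfrozen when the last round starts,
and all of them receive the largest weight. This gives (c). If there is no
round, all three claims are trivial.

To implement the subroutine, list $s\cap X$ for each set meeting $X$, and keep
the sets with $d_s>0$ in an array of buckets indexed by key. Freezing an element
changes at most $f$ keys. The smallest key is found by a pointer that starts at
$\theta$, only moves up, and never passes $M$. Emptying the buckets at the end
takes $O(f|X|)$ time.
\end{proof}

\section{The Algorithm for Amortized Update Time}\label{sec:am}

In this section we prove part 2 of Theorem~\ref{th:new}.

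\smallskip\noindent
{\bf Notations:} Each element $e\in\U$ has a weight $w_e$, which is a grid value,
and is either {\em fresh} or {\em settled}. Each set $s$ has a {\em threshold}
$\lambda_s$, which is a grid value or $\infty$, and a counter $k_s\ge0$. The
cover we maintain is $T=\{s:\lambda_s<\infty\}$, and $k_s=0$ for $s\notin T$. For
$x>0$, let
\[
w(s,x)=\sum_{e\in s}\min(w_e,x),
\]
and let $u(s,x)$ be the same sum without the fresh elements of weight less
than $x$.

Each fresh element $e$ holds $f$ {\em tokens}, each of weight $w_e$. Each set
$s\in T$ holds $k_s$ tokens, each of weight $\lambda_s$. Let $D$ be the total
weight of all tokens. Let $\tau(x)$ and $\nu(x)$ be the numbers of tokens and of
elements, respectively, whose weight is at least $x$.

\subsection{Invariants}

\begin{invariant}[Cover]\label{inv:cover}
Every element $e$ lies in a set $s$ with $\lambda_s\le w_e$.
\end{invariant}

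\begin{invariant}[Tightness]\label{inv:tight}
Every $s\in T$ satisfies $w(s,\lambda_s)+k_s\lambda_s\ge c_s/\beta$.
\end{invariant}

\begin{invariant}[Room]\label{inv:room}
For every set $s$ and every grid value $x$, we have $u(s,x)\le c_s$.
\end{invariant}

\begin{invariant}[Tokens]\label{inv:tokens}
$D\le\epsilon\,\big(f\,w(\U)+c(T)\big)$.
\end{invariant}

Invariant~\ref{inv:tokens} is modeled on the global dead-weight invariant of
\cite{BHNW21}. The new ingredient is Invariant~\ref{inv:room}. It says that if
all elements of weight at least $x$, fresh or not, were lowered to $x$, they
would fit into $s$ alongside the lighter settled elements.

\begin{lemma}\label{lm:am-approx}
If the four invariants hold, then $T$ is a cover and
$c(T)\le(1+6\epsilon)f\cdot\opt$.
\end{lemma}

\begin{proof}
By Invariant~\ref{inv:cover}, $T$ is a cover. Taking $x$ larger than all weights
in Invariant~\ref{inv:room} shows that the settled elements form a packing. So
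their total weight $A$ is at most $\opt$. Let
\[
Q=fA+D=f\,w(\U)+\sum_{s\in T}k_s\lambda_s .
\]
Summing Invariant~\ref{inv:tight} over $T$ gives $c(T)\le\beta Q$.
Invariant~\ref{inv:tokens} then gives $D\le\epsilon(Q+\beta Q)\le3\epsilon Q$.
Hence $f\cdot\opt\ge Q-D\ge(1-3\epsilon)Q$. The lemma follows because
$\beta/(1-3\epsilon)\le1+6\epsilon$.
\end{proof}

\subsection{Algorithm}

We start with the empty universe and $T=\emptyset$, and insert the initial
elements one by one. The {\em offer} $p_s$ of a set $s$ is the largest grid value
$x$ with
\[
w(s,x)+x\le c_s .
\]
The operation $\Select(s,x)$ sets $\lambda_s\leftarrow x$ and $k_s\leftarrow0$
if $x<\lambda_s$, and otherwise does nothing.

\smallskip\noindent
{\bf $\Delete(e)$:} Remove $e$, and add $1$ to $k_s$ for every $s\in T$ that
contained it.

\smallskip\noindent
{\bf $\Insert(e)$:} Among the sets that will contain $e$, let $s^*$ have the
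smallest offer. Add $e$ as a fresh element of weight $w_e=p_{s^*}$, and call
$\Select(s^*,w_e)$.

\smallskip\noindent
{\bf $\Rebuild(\theta)$}, for a grid value $\theta${\bf :} Let
$X=\{e\in\U:w_e\ge\theta\}$.
\begin{enumerate}
\item For every $s\in T$ with $\lambda_s\ge\theta$, set
$\lambda_s\leftarrow\infty$ and $k_s\leftarrow0$.
\item For every $s$ meeting $X$, let $r_s$ be $c_s$ minus the weight of the
settled elements of $s\setminus X$. Replace the weights on $X$ by the output of
$\Fill(X,r,0)$, and mark all of $X$ as settled.
\item Whenever $\Fill$ picked a set $s$ at a value $x$, call $\Select(s,x)$.
\end{enumerate}

An update is handled by calling $\Delete$ or $\Insert$. Then, as long as
Invariant~\ref{inv:tokens} fails, we call $\Rebuild(\theta)$ with the largest
grid value $\theta\le c(T)$ such that
\begin{equation}\label{eq:trigger}
\tau(\theta)>\epsilon\Big(f\,\nu(\theta)+\ln\frac{c(T)}{\theta}\Big).
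\end{equation}
The next two lemmas show that this is well defined.

\begin{lemma}\label{lm:preserve}
$\Delete$, $\Insert$ and $\Rebuild$ preserve
Invariants~\ref{inv:cover}--\ref{inv:room}.
\end{lemma}

\begin{proof}
{\em Deletion.} For each $s\in T$ containing $e$, the value $w(s,\lambda_s)$
drops by at most $\lambda_s$, and the increase of $k_s$ makes up for it. No
threshold changes and no $u(s,x)$ increases.

{\em Insertion.} In this paragraph $w(s,x)$ refers to the moment before the
insertion. Thresholds can only decrease, and afterwards $\lambda_{s^*}\le w_e$.
So the cover invariant holds. Adding an element cannot harm tightness at an
unchanged threshold. For $s^*$, the maximality of its offer $w_e$ gives
\[
c_{s^*}<w(s^*,\beta w_e)+\beta w_e\le\beta\,\big(w(s^*,w_e)+w_e\big).
\]
So once $e$ is added, tightness holds for $s^*$ with threshold $w_e$ and
counter $0$. Finally, let $s\ni e$. For $x>w_e$, the sum $u(s,x)$ ignores $e$.
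For $x\le w_e$, its new value is at most $w(s,x)+x\le w(s,p_s)+p_s\le c_s$.

{\em Rebuild.} The room invariant at $x=\theta$ says exactly that
$r_s\ge\theta\,|s\cap X|$, so Lemma~\ref{lm:fill} applies. Since $N=0$, each
element of $X$ is frozen by a set picked at its new weight, and this weight is
at least $\theta$. Thus the elements of $X$ weigh at least $\theta$ both before
and after the call, and therefore
\begin{equation}\label{eq:same}
w(s,x)\text{ and }u(s,x)\text{ are unchanged for all $s$ and all }x\le\theta .
\end{equation}

The cover invariant holds on $X$ by step 3. An element $e\notin X$ lies in a set
with $\lambda_s\le w_e<\theta$, and the call does not change such a threshold.

Tightness for sets with $\lambda_s<\theta$ follows from \eqref{eq:same}. Any
other set $s\in T$ was just picked at $\lambda_s\ge\theta$. By
Lemma~\ref{lm:fill}(b), none of its elements weighs more than $\lambda_s$, and
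$w(s,\lambda_s)=w(s)\ge(c_s-r_s)+r_s/\beta\ge c_s/\beta$.

By \eqref{eq:same}, it remains to check the room invariant for $x>\theta$ and
sets $s$ meeting $X$. All fresh elements now weigh less than $\theta$, so
$u(s,x)$ counts only settled elements. Hence
$u(s,x)\le(c_s-r_s)+w(s\cap X)\le c_s$ by Lemma~\ref{lm:fill}(a).
\end{proof}

\begin{lemma}\label{lm:trigger}
Suppose that Invariants~\ref{inv:cover}--\ref{inv:room} hold. Then no element
or token weighs more than $c(T)$. If Invariant~\ref{inv:tokens} fails, then some
grid value $\theta\le c(T)$ satisfies \eqref{eq:trigger}, and the largest such
value is the weight of a token.
\end{lemma}

\begin{proof}
Each element $e$ lies in some $s\in T$, and $w_e\le u(s,w_e)\le c_s$. A finite
threshold $\lambda_s$ is a former offer or key of $s$, so it is also at most
$c_s$. This proves the first claim. With $M=c(T)$, it follows that
\[
\int_0^M\tau(x)\,dx=D,\qquad
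\int_0^M\nu(x)\,dx=w(\U),\qquad
\int_0^M\ln\frac Mx\,dx=M .
\]
So if Invariant~\ref{inv:tokens} fails, some real number $\theta\in(0,M]$
satisfies \eqref{eq:trigger}. Any such $\theta$ has $\tau(\theta)>0$. Raise it to
the smallest token weight that is at least $\theta$. This preserves the left
side of \eqref{eq:trigger} and does not increase the right side.
\end{proof}

\subsection{Bounding the Amortized Update Time}

Offers are at least $c_s/(\beta(n+1))$. A rebuild starts at the weight of an
existing token and assigns no smaller value. So all weights and finite
thresholds lie in $[1/(\beta C(n+1)),1]$, and we can index arrays by them.

For each grid value we keep the list of elements with that weight, the list of
sets with that threshold, and the numbers of elements and tokens with that
weight. We also keep $D$, $w(\U)$ and $c(T)$, and for each set the total weight
of its settled elements. This adds constant time per change to a set and $O(f)$
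time per change to an element. It remains to maintain the offers. (A similar
factor-two estimate appears in the potential analysis of \cite{BHNW21},
following \cite{BK19}.)

\begin{lemma}\label{lm:offer}
When an element of any weight is added to or removed from a set $s$, the offer
$p_s$ can be updated in $O(1/\epsilon)$ time.
\end{lemma}

\begin{proof}
The offer is the root $z$ of the increasing function $w(s,x)+x-c_s$, rounded down
to the grid. Adding an element raises this function by at most $x$. At $x=z/2$
the new function is thus at most $w(s,z/2)+z-c_s\le0$, so the new root lies in
$[z/2,z]$. A removal is the reverse of an addition. In both cases $p_s$ moves by
$O(1/\epsilon)$ grid steps.

We store the number of elements of $s$ of each weight. We also store the total
weight of the elements of $s$ lighter than $p_s$, and the number of its other
elements. These two quantities determine $w(s,p_s)$. They can be updated in
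constant time when an element is added or removed, and when $p_s$ moves by one
grid step. The first time we encounter $s$, its offer is $c_s$ rounded down to
the grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:new}, part 2]
A call to $\Insert$ or $\Delete$ takes $O(f/\epsilon)$ time and creates at most
$f$ tokens. A call to $\Rebuild(\theta)$ destroys the $\tau(\theta)\ge1$ tokens
of weight at least $\theta$ and creates none. In particular the loop of rebuilds
terminates, and Lemma~\ref{lm:am-approx} applies after every update.

Consider one rebuild, and let $M$ be the value of $c(T)$ just before it. By
Lemma~\ref{lm:trigger}, we can find $\theta$, the collection $X$ and the sets in
step 1 by scanning the grid values from $M$ down to $\theta$. We charge the
removal of a set from $T$ to the call of $\Select$ that added it. Each element of
$X$ lay in a set of $T$, so its new weight is at most $M$ by
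Lemma~\ref{lm:fill}(a). Changing its weight amounts to a removal and an addition
in at most $f$ sets. By Lemmas~\ref{lm:fill} and~\ref{lm:offer}, the rebuild
therefore takes time
\[
O\Big(\frac1\epsilon\Big(1+f\,\nu(\theta)+\ln\frac M\theta\Big)\Big),
\]
which is $O(\tau(\theta)/\epsilon^2)$ by \eqref{eq:trigger}. This is
$O(1/\epsilon^2)$ per token destroyed, and hence $O(f/\epsilon^2)$ per update or
initial element. Both $T$ and $c(T)$ are maintained explicitly.
\end{proof}

\section{The Algorithm for Worst-Case Update Time}\label{sec:wc}

In this section we prove part 1 of Theorem~\ref{th:new}, using only
Section~\ref{sec:static}.

\smallskip\noindent
{\bf Notations:} The $t$-th update is handled in {\em step} $t$. Let $\U_t$ be the
universe after it, and let $\U_t$ be the initial universe for $t\le0$. An element
that is inserted again counts as a new element. We keep a log of the updates, and
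record with each element its sets and its time of deletion.

Let $h=\lceil\log_2(n+1)\rceil$. A {\em block} of {\em height}
$i\in\{0,\dots,h\}$ is an interval $B=\{a,\dots,a+2^i-1\}$, where $a\ge0$ is a
multiple of $2^i$. If $i<h$, its {\em parent} is the block of height $i+1$ that
contains it. Define the {\em snapshot time} of $B$ and the {\em quota} of height
$i$ by
\[
\sigma_B=a-2^i+1,\qquad N_i=\lceil1/\epsilon\rceil\,(2^i-1).
\]

\subsection{Algorithm Framework}

Each block $B$ assigns weights $w^B$ to some elements of $\U_{\sigma_B}$, and
weight $0$ to all other elements. These weights never change, and an element
counts towards $w^B(s)$ even after it is deleted. The {\em load} of a set $s$ at
$B$ is
\[
L_B(s)=\sum_{\text{blocks }B'\supseteq B}w^{B'}(s).
\]
We call $s$ {\em $B$-tight} if $L_B(s)\ge c_s/\beta$. The block also computes a
list $T_B$ of sets and a list $R_B$ of elements.

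A block $B$ of height $h$ has $w^B=0$, $T_B=\emptyset$ and $R_B=\U_{\sigma_B}$.
It obtains $R_B$ by copying the list of the previous block of height $h$ and
replaying $2^h$ updates. (The first such block reads the initial universe.) A
block $B$ of height $i<h$ with parent $P$ is computed as follows.
\begin{enumerate}
\item The {\em candidates} are the elements of $R_P$ and the elements inserted in
steps $\sigma_P+1,\dots,\sigma_B$. Let $X_B$ consist of the candidates that
belong to $\U_{\sigma_B}$ and lie in no $P$-tight set.
\item Let $w^B$ be the output of $\Fill(X_B,r,N_i)$, where $r_s=c_s-L_P(s)$.
\item Let $T_B$ list the $B$-tight sets that meet $X_B$. Let $R_B$ list the
elements of $X_B$ that lie in no $B$-tight set.
\end{enumerate}
The cover at time $t$ is the union of the lists $T_B$ over the $h+1$ blocks that
contain $t$.

A set meeting $X_B$ is not $P$-tight, so $r_s>\epsilon c_s/\beta$. Since
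$|X_B|\le n$, Lemma~\ref{lm:fill} applies in step 2, with $M=1$ and with $\theta$
equal to $\epsilon/(\beta Cn)$ rounded down to the grid.

\subsection{Approximation Ratio}

\begin{lemma}\label{lm:block}
Every block $B$ of height $i$ has the following properties.
\begin{itemize}
\item[(a)] $L_B(s)\le c_s$ for every set $s$.
\item[(b)] $R_B$ consists of exactly those elements of $\U_{\sigma_B}$ that lie
in no $B$-tight set, and $|R_B|\le N_i$.
\item[(c)] For every $t\in B$, the elements outside $\U_t$ carry at most a
$2\epsilon$ fraction of the total weight in $w^B$.
\end{itemize}
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i=h$ the claims hold because $w^B=0$ and
$n\le N_h$. Let $i<h$, and let $P$ be the parent of $B$. Claim (a) follows from
Lemma~\ref{lm:fill}(a) and claim (a) for $P$.

By claim (b) for $P$, the collection $X_B$ consists of all elements of
$\U_{\sigma_B}$ that lie in no $P$-tight set. Every $P$-tight set is $B$-tight,
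which gives the first half of (b). By Lemma~\ref{lm:fill}(b), a picked set has
$L_B(s)\ge L_P(s)+r_s/\beta\ge c_s/\beta$. So $R_B$ contains only elements that
were left unfrozen, and there are at most $N_i$ of these.

For (c), at most $t-\sigma_B\le2(2^i-1)\le2\epsilon N_i$ elements of $X_B$ are
deleted by time $t$. By Lemma~\ref{lm:fill}(c), their total weight is at most
$2\epsilon\,w^B(X_B)$.
\end{proof}

\begin{lemma}\label{lm:wc-approx}
For every $t\ge0$, the lists $T_B$ with $t\in B$ are disjoint. Their union $T$
covers $\U_t$, and $c(T)\le(1+6\epsilon)f\cdot\opt$.
\end{lemma}

\begin{proof}
If $B$ has parent $P$, the loads $L_B$ and $L_P$ differ only on sets meeting
$X_B$. So $T_B$ consists of the sets that are $B$-tight but not $P$-tight. Hence
the lists are disjoint, and $T$ consists of all $I$-tight sets for the block
$I=\{t\}$. Since $\sigma_I=t$ and $N_0=0$, Lemma~\ref{lm:block}(b) shows that $T$
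covers $\U_t$.

Let $y=\sum_{B\ni t}w^B$, and let $Y$ be the total weight in $y$, deleted
elements included. Then $c(T)\le\beta\sum_sL_I(s)\le\beta fY$. By
Lemma~\ref{lm:block}(a) and (c), the restriction of $y$ to $\U_t$ is a packing
of total weight at least $(1-2\epsilon)Y$. So $(1-2\epsilon)Y\le\opt$, and
$\beta/(1-2\epsilon)\le1+6\epsilon$.
\end{proof}

\subsection{Bounding the Worst-Case Update Time}

{\bf The timetable:} The blocks containing $0$ are computed during preprocessing,
from the top down. For any other block $B=\{a,\dots,a+2^i-1\}$, we spread the
computation evenly over the $\lceil2^{i-1}\rceil$ steps starting with
$\sigma_B\ge1$. It only uses updates up to step $\sigma_B$, so they have all
arrived. If $i=0$, the block is finished in step $a$. If $i\ge1$, it is finished
in step $a-2^{i-1}$, and the snapshot times of its children are later than that.
Thus every block is ready before its children need it, and by the time it
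contributes to the cover. At each height, at most one block is being computed at
any time.

Call $B$ {\em open} during steps $\sigma_B,\dots,a+2^i-1$. Its data are read only
while it is open, and at most two blocks of each height are open at once. So two
tables per height, indexed by sets, suffice to store the values $w^B(s)$. We
stamp each entry with its block, so that tables need not be cleared.

\begin{proof}[Proof of Theorem~\ref{th:new}, part 1]
Assume first that each load needed in steps 1--3 can be read in constant time. A
block $B$ of height $i<h$ with parent $P$ has $\sigma_B-\sigma_P\le2^{i+1}$. By
Lemma~\ref{lm:block}(b), it has at most $N_{i+1}+2^{i+1}=O(2^i/\epsilon)$
candidates. By Lemma~\ref{lm:fill}, it is computed in time
$O(f2^i/\epsilon+\Lambda)$, where $\Lambda=\log_\beta(Cn/\epsilon)$. A block of
height $h$ takes $O(2^h)$ time. The work in one step is therefore
\begin{equation}\label{eq:wc}
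\sum_{i=0}^hO\Big(\frac f\epsilon+\frac\Lambda{2^i}\Big)
=O\Big(\frac{fh}\epsilon+\Lambda\Big)
=O\Big(\frac f\epsilon\log\frac{Cn}\epsilon\Big).
\end{equation}
At the end of step $t$ we add up the costs of the lists $T_B$ with $t\in B$, and
collect pointers to the nonempty ones. This takes $O(h)$ time. By
Lemma~\ref{lm:wc-approx}, we can then report the cost of the cover in constant
time and list the cover in linear time.

A load can always be computed by adding $O(h)$ table entries. This multiplies
\eqref{eq:wc} by $O(\log n)$, which already proves part 1 of
Theorem~\ref{th:old}.

To avoid this factor, let every block $B$ with a parent $P$ also store $L_P(s)$
for two kinds of sets: those that meet $X_B$, and those that contain an element
inserted while $B$ is open. The first kind is recorded while $B$ is computed. For
the second kind, at each insertion we visit the open blocks from the top down,
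once for each set $s$ containing the new element. The parent $P$ of an open
block is open and finished. So $L_P(s)$ is either $0$, if $P$ has height $h$, or
$w^P(s)$ plus the value just stored in $P$. This takes $O(fh)$ time per
insertion. Every candidate of a child of $B$ either lies in $R_B\subseteq X_B$ or
was inserted while $B$ was open. Hence $L_B(s)=L_P(s)+w^B(s)$ is available in
constant time for every set that the child examines. For $B$ of height $h$, all
loads are $0$. This justifies the assumption behind \eqref{eq:wc}.
\end{proof}

\end{document}
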